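\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\x}{\bm{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\core}{\mathrm{core}}
\newcommand{\supp}{\mathrm{supp}\,}

\title{The Silverman--Toeplitz problem for statistical convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which infinite matrices preserve statistical convergence. For bounded real sequences, the absolute values in the classical conditions have to be replaced by the least diagonal majorants of certain Gram matrices. The resulting characterization holds for every ideal in the domain and for a class of ideals in the codomain which contains all nonpathological $F_\sigma$-ideals and analytic $P$-ideals. For unbounded sequences, we solve a problem of Leonetti by characterizing the class $(c(X,\Z),c(Y,\Z))$ of matrices of possibly discontinuous linear operators between Banach spaces. Next, we prove that a bounded matrix shrinks statistical cores if and only if it is a negligible perturbation of a stochastic matrix preserving statistical limits. By contrast, we construct a matrix which shrinks statistical cores and is not a negligible perturbation of any bounded operator. Lastly, we show that statistical regularity passes from real to $X$-valued sequences exactly when $X$ is uniformly curved in the sense of Pisier.
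\end{abstract}

\maketitle

\section{Introduction}

A real matrix $A=(a_{n,k})$ is \emph{regular} if the transform of every convergent sequence converges to the same limit. The Silverman--Toeplitz theorem reads this property off the entries, see e.g. \cite[Theorem 2.3.7]{Boos}:

\begin{thm}\label{thm:classical}
The regular matrices are those which satisfy\textup{:}
\begin{enumerate}[label={\rm (\roman*)}]
\item $\sup_n\sum_k|a_{n,k}|<\infty$\textup{;}
\item $\lim_n\sum_ka_{n,k}=1$\textup{;}
\item $\lim_n\sum_{k\in E}|a_{n,k}|=0$ for every finite set $E$\textup{.}
\end{enumerate}
\end{thm}

Suppose now that ordinary convergence is replaced by convergence along an ideal $\I$ in the domain and along an ideal $\J$ in the codomain. The main example is statistical convergence, which corresponds to the ideal $\Z$ of density zero sets. Three lines of earlier work are relevant. First, Kolk \cite{Kolk} described the matrices from a separable BK-space into the bounded statistically convergent sequences. Second, Connor and Leonetti \cite{CL} proved the literal analogue of Theorem \ref{thm:classical} when $A$ is nonnegative or one of the ideals is $\mathrm{Fin}$, and showed that it is false for $\I=\J=\Z$. Third, Leonetti \cite{Leo} extended the theory to matrices of linear operators. His explicit criteria for signed matrices and arbitrary $\I$ require $\J$ to be countably generated, and his characterization for unbounded sequences requires $\J$ to be strongly selective. Both hypotheses exclude $\Z$, and he asked for a description of the class $(c(X,\Z),c(Y,\Z))$, see \cite[Section 6]{Leo}. The same restriction appears in the study of ideal cores \cite{Core}.

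Our purpose is to settle the statistical case. The difficulty is that a statistically null transform may arise from cancellations which occur in most rows for each given sequence, although no single row is small. We therefore estimate many rows at once, regarding them as an operator into a space of random variables. This brings in ideas of Grothendieck, Nikishin \cite{Nik}, Maurey \cite{Mau}, and Kwapie\'n \cite{Kwa}, as well as the dense model method of additive combinatorics \cite{Gow,RTTV}.

In brief, Theorems \ref{thm:BB}, \ref{thm:BU}, and \ref{thm:UUscalar} characterize the real matrices which map bounded, or arbitrary, $\I$-convergent sequences into $\J$-convergent ones. They answer the questions in \cite[Section 4]{CL} for every $\I$ and a large class of ideals $\J$. Theorem \ref{thm:UU} solves Leonetti's problem. Theorems \ref{thm:lifting} and \ref{thm:knopp} are the statistical forms of the sliding hump theorem and of Knopp's core theorem. Theorem \ref{thm:exotic} exhibits a positive statistical summability method which cannot be represented by any matrix with bounded absolute row sums. Finally, Theorem \ref{thm:geometry} identifies the Banach spaces to which the scalar theory extends.

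Section \ref{sec:proofs} contains the proofs of these results.

\section{Notations and Main Results}\label{sec:main}

Ideals on the set $\omega$ of nonnegative integers are proper and contain the family $\mathrm{Fin}$ of finite sets. Banach spaces are real and nonzero, and $B_X$ is the closed unit ball of $X$. A sequence $\x$ in $X$ is \emph{$\I$-convergent} to $\eta$ if $\{k:\|x_k-\eta\|>\eps\}\in\I$ for all $\eps>0$. As in \cite{Leo}, $c(X,\I)$ and $c_0(X,\I)$ denote the spaces of $\I$-convergent and $\I$-null sequences. A superscript $b$ restricts them to bounded sequences, and $X$ is omitted if $X=\mathbf R$. For a real sequence we set
$$
\I\text{-}\limsup\x:=\inf\{t:\{k:x_k>t\}\in\I\},\qquad
\core_\I(\x):=[-\I\text{-}\limsup(-\x),\ \I\text{-}\limsup\x].
$$

The transform $A\x$ has terms $A_n\x=\sum_ka_{n,k}x_k$, and likewise for matrices of operators. We write $A\in(\mathcal A,\mathcal B)$ if $A\x$ is defined and belongs to $\mathcal B$ for all $\x\in\mathcal A$. For a real matrix, $\|A\|:=\sup_n\sum_k|a_{n,k}|$, and $A_E$ is obtained from $A$ by setting to zero the columns outside $E$. We abbreviate $\{n:|A_n\x|>t\}$ to $\{|A\x|>t\}$. The cube $K:=[-1,1]^\omega$ carries the product topology.

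A real matrix is \emph{$(\I,\J)$-regular in the wide sense} if it belongs to $(c^b(\I),c(\J))$ and $\J\text{-}\lim A\x=\I\text{-}\lim\x$ for all $\x\in c^b(\I)$. It is \emph{$(\I,\J)$-regular} if, moreover, all these transforms are bounded.

\begin{defi}\label{def:measures}
An ideal $\J$ is \emph{determined by measures} if there are nonempty families $\M_0\supseteq\M_1\supseteq\cdots$ of finitely supported nonnegative measures on $\omega$, each of mass at most $1$, such that
$$
\J=\{S\subseteq\omega:\limsup\nolimits_\mu\mu(S)=0\},\quad\text{where}\quad
\limsup\nolimits_\mu f(\mu):=\lim_{j\to\infty}\sup_{\mu\in\M_j}f(\mu).
$$
Such families are then regarded as fixed. For $f\ge0$, we write $\lim_\mu f(\mu)=0$ if $\limsup_\mu f(\mu)=0$.
\end{defi}

Let $\lambda_i$ be the uniform probability on the dyadic block
$$
I_i:=\omega\cap[2^i-1,2^{i+1}-1).
$$
A set $S$ has density zero if and only if $\lambda_i(S)\to0$. Thus $\Z$ is determined by $\M_j=\{\lambda_i:i\ge j\}$, and we always use these families for $\Z$. Further examples are:
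\begin{enumerate}[label={\rm (\alph*)}]
\item the ideal generated by an increasing sequence $(Q_j)$, with $\M_j=\{\delta_n:n\notin Q_j\}$;
\item the ideal of a nonnegative regular matrix, using truncated and rescaled rows;
\item the uniform density zero ideal, using the uniform probabilities on intervals with more than $j$ elements;
\item the analytic $P$-ideal $\{S:\lim_j\varphi(S\setminus[0,j])=0\}$ and the $F_\sigma$-ideal $\{S:\varphi(S)<\infty\}$, where $\varphi$ is a lower semicontinuous submeasure which is \emph{nonpathological}, that is, a supremum of measures. Here $\M_j$ consists of the finitely supported measures of mass at most $1$ dominated by $\varphi(\,\cdot\setminus[0,j])$ and by $\varphi/(j+1)$, respectively.
\end{enumerate}

\subsection{Bounded to Bounded case}

The following object takes the place of the absolute values of a row.

\begin{defi}\label{def:modulus}
Let $A$ be a real matrix with rows in $\ell_1$, and let $\mu$ be a finitely supported measure. A nonnegative sequence $b\in\ell_1$ is a \emph{$\mu$-majorant} of $A$ if
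\begin{equation}\label{eq:majorant}
\int|A_n\x|^2\,d\mu(n)\le\sum\nolimits_kb_kx_k^2
\end{equation}
for all finitely supported, hence for all bounded, sequences $\x$. The \emph{$\mu$-modulus} $|A|_\mu$ is the $\mu$-majorant with the least sum. We regard it as a measure on the set of columns.
\end{defi}

Existence and uniqueness are shown in Lemma \ref{lem:modulus}. Inequality \eqref{eq:majorant} says that the difference of $\mathrm{diag}(b)$ and the Gram matrix $(\int a_{n,k}a_{n,l}\,d\mu(n))_{k,l}$ is positive semidefinite. Hence $|A|_\mu$ is the solution of a semidefinite program in the entries of finitely many rows. For a single row, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:dirac}
|A|_{\delta_n}(E)=\Big(\sum\nolimits_k|a_{n,k}|\Big)\sum\nolimits_{k\in E}|a_{n,k}|.
\end{equation}

\begin{thm}\label{thm:BB}
Let $\I$ be any ideal and let $\J$ be determined by measures. A real matrix $A$ belongs to $(c^b(\I),c^b(\J))$ if and only if\textup{:}
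\begin{enumerate}[label={\rm (B\arabic*)}]
\item\label{B1} $\|A\|<\infty$\textup{;}
\item\label{B2} the limits $\sigma:=\J\text{-}\lim_n\sum_ka_{n,k}$ and $\alpha_k:=\J\text{-}\lim_na_{n,k}$ exist, and $\sum_k|\alpha_k|<\infty$\textup{;}
\item\label{B3} $\lim_\mu|A^\circ|_\mu(E)=0$ for all $E\in\I$, where $A^\circ:=(a_{n,k}-\alpha_k)$\textup{.}
\end{enumerate}
In this case, if $\x\in c^b(\I)$ has $\I$-limit $\eta$, then
\begin{equation}\label{eq:limit}
\J\text{-}\lim A\x=\sigma\eta+\sum\nolimits_k\alpha_k(x_k-\eta).
\end{equation}
In particular, $A$ is $(\I,\J)$-regular if and only if these conditions hold with $\sigma=1$ and all $\alpha_k=0$.
\end{thm}

By \eqref{eq:dirac}, this contains Theorem \ref{thm:classical} and the scalar criterion for countably generated $\J$ in \cite[Corollary 2.11]{Leo}. It also yields a version of Schur's theorem.

\begin{cor}\label{cor:schur}
If $\J$ is determined by measures, then $A\in(\ell_\infty,c^b(\J))$ if and only if \ref{B1} and \ref{B2} hold and $\lim_\mu|A^\circ|_\mu(\omega)=0$.
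\end{cor}

We call a matrix $N$ \emph{negligible} if $N\in(\ell_\infty,c_0(\Z))$. When $\|N\|<\infty$, this is therefore equivalent to $\lim_j|N|_{\lambda_j}(\omega)=0$.

\begin{rmk}
No criterion for $(\Z,\Z)$-regularity can depend only on the row sums and the absolute values of the entries. Here is a variant of the example in \cite[Theorem 1.4]{CL}. Given $j$, put $s:=2^{\lfloor j/2\rfloor}$ and choose distinct $u_1,\dots,u_s,v_1,\dots,v_s\in I_{j+1}$. Let $h_n$, $n\in I_j$, run equally often through the rows of a Hadamard matrix of order $s$, and set
$$
N_n\x:=\frac1s\sum\nolimits_{t\le s}h_{n,t}(x_{u_t}-x_{v_t}).
$$
Then $\int|N\x|^2d\lambda_j\le4/s$ on $K$, so $\mathrm{Id}+N$ is $(\Z,\Z)$-regular. If all signs $h_{n,t}$ are replaced by $1$, regularity fails at the indicator of the set of all the $u_t$.
\end{rmk}

For countably generated $\J$ and a bounded matrix with $\J$-null columns, the largest value of $\J\text{-}\limsup|A\x|$ on $K$ equals $\J\text{-}\limsup_n\sum_k|a_{n,k}|$, see \cite[Theorem 4.1]{Leo}. Negligible matrices show that this fails for $\Z$. The next result says that they are the only obstruction.

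\begin{thm}\label{thm:lifting}
Suppose that $\|A\|<\infty$ and $\Z\text{-}\lim_na_{n,k}=0$ for all $k$. Then
$$
\sup_{\x\in K}\ \Z\text{-}\limsup|A\x|=\min\{\|A-N\|:N\text{ is negligible}\}.
$$
\end{thm}

Statistical versions of Knopp's core theorem were initiated by Fridy and Orhan \cite{FO}, and Li and Fridy \cite{LF} gave criteria in terms of partitions of the set of columns. Equality of cores has been characterized for nonnegative matrices \cite{CFO} and for countably generated $\J$ \cite{Core}; the latter criterion is shown there to fail for $\Z$. Theorem \ref{thm:lifting} gives the structure of all bounded solutions to both problems.

\begin{thm}\label{thm:knopp}
Let $\I$ be any ideal and suppose that $\|A\|<\infty$. Then $\core_\Z(A\x)\subseteq\core_\I(\x)$ for all $\x\in\ell_\infty$ if and only if $A=P+N$, where $N$ is negligible and\textup{:}
\begin{enumerate}[label={\rm (C\arabic*)}]
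\item\label{C1} $p_{n,k}\ge0$ and $\sum_lp_{n,l}=1$ for all $n,k$\textup{;}
\item\label{C2} $\Z\text{-}\lim_n\sum_{k\in E}p_{n,k}=0$ for all $E\in\I$\textup{.}
\end{enumerate}
The two cores always coincide if and only if, in addition, $\Z\text{-}\limsup_n\sum_{k\in E}p_{n,k}=1$ for all $E\notin\I$.
\end{thm}

\subsection{Bounded to Unbounded case}

If the transforms may be unbounded, then Theorem \ref{thm:BB} survives after deleting an arbitrarily small proportion of the rows. We write $\mu|D$ for the restriction of $\mu$ to $D$.

\begin{thm}\label{thm:BU}
Let $\I$ be any ideal and let $\J$ be determined by measures. A real matrix $A$ belongs to $(c^b(\I),c(\J))$ if and only if its rows are in $\ell_1$, condition \ref{B2} holds, and\textup{:}
\begin{enumerate}[label={\rm (B\arabic*$^\flat$)}]
\setcounter{enumi}{2}
\item\label{B3flat} for every $\eps>0$ there are sets $D_\mu$, $\mu\in\M_0$, with $\mu(D_\mu^c)\le\eps$ and
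$$
\limsup\nolimits_\mu|A^\circ|_{\mu|D_\mu}(\omega)<\infty,\qquad
\lim\nolimits_\mu|A^\circ|_{\mu|D_\mu}(E)=0\ \text{ for all }E\in\I.
$$
\end{enumerate}
In this case, \eqref{eq:limit} holds.
\end{thm}

For strongly selective $\J$, a matrix in this class becomes bounded once a set of rows in $\J$ is deleted \cite[Theorem 2.14]{Leo}. In view of Theorem \ref{thm:lifting}, one might expect boundedness to be restored for $\Z$ by a negligible perturbation, at least if the matrix shrinks cores. This is false, even when operators without a matrix representation are allowed.

\begin{thm}\label{thm:exotic}
There is a real matrix $A$, with finitely supported rows and columns and with row sums tending to $1$, such that\textup{:}
\begin{enumerate}[label={\rm (\roman*)}]
\item $\core_\Z(A\x)\subseteq\core_\Z(\x)$ for all $\x\in\ell_\infty$\textup{;}
\item no bounded linear operator $U:\ell_\infty\to\ell_\infty$ satisfies $\Z\text{-}\lim(A\x-U\x)=0$ for all $\x\in\ell_\infty$\textup{.}
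\end{enumerate}
\end{thm}

Thus the hypothesis $\|A\|<\infty$ cannot be removed from Theorems \ref{thm:lifting} and \ref{thm:knopp}.

\subsection{Unbounded to Unbounded case}

The case $\J=\Z$ of the next theorem solves the problem in \cite[Section 6]{Leo}. The entries are not assumed to be continuous.

\begin{thm}\label{thm:UU}
Let $X,Y$ be Banach spaces and let $\J$ be determined by measures. A matrix $A=(A_{n,k})$ of linear operators from $X$ to $Y$ belongs to $(c(X,\Z),c(Y,\J))$ if and only if\textup{:}
\begin{enumerate}[label={\rm (U\arabic*)}]
\item\label{U1} $A$ is row finite, that is, every row has finitely many nonzero entries\textup{;}
\item\label{U2} $Tx:=\J\text{-}\lim_n\sum_kA_{n,k}x$ and $L_kx:=\J\text{-}\lim_nA_{n,k}x$ exist for all $x\in X$ and $k\in\omega$\textup{;}
\item\label{U3} for every $\eps>0$ there is $m\ge1$ such that each $\mu\in\M_m$ admits a set $D$ with $\mu(D^c)\le\eps$ and
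\begin{align}
\sum_{i\ge m}2^i\max_{k\in I_i}\mu\{n\in D:A_{n,k}\ne0\}&\le m,\label{eq:sparse}\\
\sum_{i\ge m}\sum_{k\in I_i}\sup_{x\in B_X}\mu\{n\in D:\|A_{n,k}x\|>m\}&\le\eps.\label{eq:size}
\end{align}
\end{enumerate}
In this case, $L_k=0$ for all large $k$, and $\J\text{-}\lim A\x=T\eta+\sum_kL_k(x_k-\eta)$ whenever $\Z\text{-}\lim\x=\eta$.
\end{thm}

\begin{rmk}
By \eqref{eq:sparse} and Markov's inequality, all rows outside a set of measure $2\eps$ have at most $2^m+m/\eps$ nonzero entries. Hence a matrix which preserves statistical convergence of all sequences is, off a set of rows of arbitrarily small upper density, a finite sum of weighted composition operators $\x\mapsto(W_nx_{h(n)})_n$. This is an asymptotic counterpart of Kwapie\'n's description of the operators on $L_0$ \cite{Kwa}.

For real matrices, \eqref{eq:size} can be replaced by the bound $|a_{n,k}|\le m$ for $n\in D$ and $k\ge2^m-1$. In general it gives no bound on the norms of the entries. For instance, let $X=\ell_2$ and $Y=\mathbf R$, and let $h$ map each $I_j$ onto $I_{\lfloor j/4\rfloor}$ with fibers of equal size. For $n\in I_j$ put $A_n\x:=2^{j/4}\langle x_{h(n)},e_n\rangle$. Then \ref{U2} holds with zero limits. For $\mu=\lambda_j$ and $D=\omega$, the sums in \ref{U3} are at most $1$ and $2^{-j/4}$. So $A\in(c(X,\Z),c(Y,\Z))$, although $\|A_{n,h(n)}\|\to\infty$.
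\end{rmk}

For real matrices, the ideal in the domain can again be arbitrary.

\begin{thm}\label{thm:UUscalar}
Let $\I$ be any ideal and let $\J$ be determined by measures. Then $A\in(c(\I),c(\J))$ if and only if $A$ satisfies the conditions of Theorem \ref{thm:BU} and, for every $E\in\I$, the matrix $A_E$ is row finite and
\begin{equation}\label{eq:support}
\lim_{m\to\infty}\limsup\nolimits_\mu\,\mu\{n:a_{n,k}\ne0\text{ for some }k\in E\text{ with }k\ge m\}=0.
\end{equation}
\end{thm}

\subsection{Vector-valued sequences}

A real matrix also acts on $X$-valued sequences, so it may be regular \emph{on $X$} in either of the two senses above. For countably generated $\J$, regularity does not depend on $X$, see \cite[Corollary 2.13]{Leo}. For $\Z$, it depends on the geometry of $X$.

Following Pisier \cite{PisMem}, let $\Delta_X(\eps)$ be the supremum of the norms of $T\otimes\mathrm{Id}_X:L_2(\rho;X)\to L_2(\mu;X)$, where $\rho,\mu$ are measures and $T:L_p(\rho)\to L_p(\mu)$ has norm at most $1$ for $p=1,\infty$ and at most $\eps$ for $p=2$. The supremum is unchanged if only finite matrices and counting measures are used \cite[Proposition 2.1]{PisMem}. The space $X$ is \emph{uniformly curved} if $\Delta_X(\eps)\to0$ as $\eps\to0$. Such spaces are superreflexive, and they include $L_p$ for $1<p<\infty$, see \cite{PisMem}.

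\begin{thm}\label{thm:geometry}
For a Banach space $X$, the following are equivalent\textup{:}
\begin{enumerate}[label={\rm (\roman*)}]
\item\label{G1} $X$ is uniformly curved\textup{;}
\item\label{G2} for every ideal $\I$ and every $\J$ determined by measures, each $(\I,\J)$-regular real matrix is $(\I,\J)$-regular on $X$\textup{;}
\item\label{G3} each $(\Z,\Z)$-regular real matrix is $(\Z,\Z)$-regular on $X$\textup{.}
\end{enumerate}
If regularity is taken in the wide sense throughout, then each of \ref{G2} and \ref{G3} holds if and only if $X$ is isomorphic to a Hilbert space.
\end{thm}

\section{Preliminaries}\label{sec:prelim}

From now on, $\J$ is determined by measures, and $\mu$ denotes a finitely supported measure of mass at most $1$. Since $\J$ is proper, the number
$$
\kappa:=\limsup\nolimits_\mu\mu(\omega)
$$
is positive. If $\limsup_\mu\mu(S)<\kappa$, then $S^c\notin\J$.

We record two elementary facts. If the rows of $A$ are in $\ell_1$, then each $A_n$ is continuous on $K$, so $\x\mapsto\mu\{|A\x-q|>t\}$ is lower semicontinuous on $K$ for all real $q,t$. Also, if $y_1,\dots,y_p$ are vectors and $\epsilon_1,\dots,\epsilon_p$ are independent uniform signs, then flipping one sign shows that
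\begin{equation}\label{eq:signs}
\max\nolimits_i\|y_i\|>t\quad\Longrightarrow\quad\mathbf P\Big(\Big\|\sum\nolimits_i\epsilon_iy_i\Big\|>t\Big)\ge\tfrac12.
\end{equation}

We use the little Grothendieck theorem in the following form, see \cite[Section 5]{PisGT}. If $u$ is a bounded operator from a real space $C(\Omega)$, with $\Omega$ compact, into a Hilbert space, then some probability $\pi$ on $\Omega$ satisfies $\|uf\|^2\le2\|u\|^2\int f^2d\pi$ for all $f$.

\begin{lem}\label{lem:modulus}
Let $A$ have rows in $\ell_1$, and put $s(E):=\sup_{\x\in K}\int|A_E\x|^2d\mu$. Then $|A|_\mu$ exists and is unique. Moreover, $|A|_\mu(\omega)\le2s(\omega)$ and
$$
s(E)\le|A|_\mu(E)\le4\sqrt{s(E)s(\omega)}\quad\text{ for all }E\subseteq\omega.
$$
\end{lem}

\begin{proof}
Apply the little Grothendieck theorem to $A:C(\omega\cup\{\infty\})\to L_2(\mu)$. Restricting $\pi$ to $\omega$ gives a majorant with sum at most $2s(\omega)$. A minimizing sequence of majorants has a coordinatewise convergent subsequence, and by Fatou's lemma its limit is a majorant with least sum.

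Let $b,b'$ be two such majorants. Split $\x=\bm y+\bm z$, where $y_k:=b_k'x_k/(b_k+b_k')$ and $0/0:=0$. Then
$$
\int|A\x|^2d\mu\le2\sum\nolimits_kb_ky_k^2+2\sum\nolimits_kb_k'z_k^2=\sum\nolimits_k\frac{2b_kb_k'}{b_k+b_k'}\,x_k^2.
$$
So the harmonic mean of $b$ and $b'$ is a majorant. Its sum is strictly smaller unless $b=b'$.

Now let $b:=|A|_\mu$ and $b':=|A_E|_\mu$. Clearly $s(E)\le b(E)$. For every $t>0$, the inequality $(u+v)^2\le(1+t)u^2+(1+1/t)v^2$ shows that
\begin{equation}\label{eq:competitor}
(1+t)\,b\bm1_{E^c}+(1+1/t)\,b'
\end{equation}
is a majorant of $A$. Using minimality and optimizing in $t$, we get $\sqrt{b(\omega)}\le\sqrt{b(E^c)}+\sqrt{b'(\omega)}$. Hence $b(E)=b(\omega)-b(E^c)\le2\sqrt{b(\omega)b'(\omega)}\le4\sqrt{s(\omega)s(E)}$.
\end{proof}

\begin{lem}\label{lem:uniform}
Let $A$ have rows in $\ell_1$ and $\J$-null columns. Suppose that $\J\text{-}\limsup|A\x|\le\beta$ for all $\x\in K$. Then
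$$
\lim\nolimits_\mu\sup\nolimits_{\x\in K}\mu\{|A\x|>\beta+\eps\}=0\quad\text{ for all }\eps>0.
$$
\end{lem}

\begin{proof}
Fix $\delta>0$. The closed sets
$$
F_j:=\{\x\in K:\mu\{|A\x|>\beta+\eps/2\}\le\delta\text{ for all }\mu\in\M_j\}
$$
cover $K$. By Baire's theorem, some $F_j$ contains a cylinder $\{\x\in K:x_k=z_k\text{ for }k<m\}$, with $\bm z\in K$. Any point of $K$ can be moved into this cylinder by changing its first $m$ coordinates by at most $2$. Therefore
$$
\mu\{|A\x|>\beta+\eps\}\le\delta+\mu\Big\{n:\sum\nolimits_{k<m}|a_{n,k}|>\eps/4\Big\}
$$
for all $\x\in K$ and $\mu\in\M_j$. The last set belongs to $\J$, and $\delta$ is arbitrary.
\end{proof}

\begin{lem}\label{lem:reduction}
A real matrix $A$ belongs to $(c^b(\I),c(\J))$ if and only if its rows are in $\ell_1$, \ref{B2} holds, and $A^\circ\in(c_0^b(\I),c_0(\J))$. In this case, \eqref{eq:limit} holds.
\end{lem}

\begin{proof}
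Sufficiency and \eqref{eq:limit} follow by subtracting a constant sequence from $\x$. Conversely, let $A\in(c^b(\I),c(\J))$. Its rows are in $\ell_1$ because $A$ is defined on $c_0$, and the limits $\sigma$ and $\alpha_k$ exist.

Fix $\bm z\in c_0^b(\I)$. The matrix $B:=(a_{n,k}z_k)$ belongs to $(\ell_\infty,c(\J))$; write $L\x:=\J\text{-}\lim B\x$. Given $0<\eps<\kappa/2$, the closed sets
$$
\{\x\in K:\mu\{|B\x-q|>\eps\}\le\eps\text{ for all }\mu\in\M_j\},\qquad j\in\omega,\ q\in\mathbf Q,
$$
cover $K$. One of them contains a cylinder which fixes the first $m$ coordinates. If $\x\in K$ vanishes on $[0,m)$, then it is a difference of two points of this cylinder. Hence $\limsup_\mu\mu\{|B\x|>2\eps\}\le2\eps<\kappa$, which forces $|L\x|\le2\eps$.

Testing on finitely supported sign sequences and on the indicator of $[m,\infty)$, we obtain
$$
\sum\nolimits_{k\ge m}|\alpha_kz_k|\le2\eps\quad\text{ and }\quad
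\Big|\J\text{-}\lim A\bm z-\sum\nolimits_{k<m}\alpha_kz_k\Big|\le2\eps.
$$
Thus $\sum_k\alpha_kz_k$ converges absolutely to $\J\text{-}\lim A\bm z$. Since this applies to all $\bm z\in c_0$, we have $(\alpha_k)\in\ell_1$, and the claim follows.
\end{proof}

\begin{lem}\label{lem:hump}
Let $A$ be a row finite matrix of linear operators, and let $\eps>0$. Suppose that for every $m\ge1$ there are $\mu_m\in\M_m$ and a finitely supported $\x^m$, vanishing on $[0,m)$, such that $\mu_m\{\|A\x^m\|>m\}>\eps$. Then there are signs $\epsilon_t$ and integers $m_0<m_1<\cdots$, with $\supp\x^{m_t}\subseteq[0,m_{t+1})$, such that the transform of $\x:=\sum_t\epsilon_t\x^{m_t}$ is not $\J$-convergent.
\end{lem}

\begin{proof}
Put $m_0:=1$. Choose $m_{t+1}>m_t$ beyond the support of $\x^{m_t}$ and beyond the supports of all rows indexed by $\supp\mu_{m_t}$. Let $\bm y:=\sum_{s<t}\epsilon_s\x^{m_s}$. If $\|A_n\x^{m_t}\|>m_t$, then one of the two numbers $\|A_n(\bm y\pm\x^{m_t})\|$ exceeds $m_t$. So we can choose $\epsilon_t$ with
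$$
\mu_{m_t}\{\|A(\bm y+\epsilon_t\x^{m_t})\|>m_t\}>\eps/2.
$$
The later summands do not affect these rows. Hence $\{\|A\x\|>r\}\notin\J$ for every $r$.
\end{proof}

\section{Key tools}\label{sec:tools}

The first three tools are estimates for finitely many rows, with constants independent of their number. We begin with an exchange argument in the spirit of Nikishin \cite{Nik}. It will produce both inequalities in \ref{U3}.

\begin{lem}\label{lem:cover}
Let $\mathcal F_1,\dots,\mathcal F_p$ be nonempty families of subsets of $\omega$. Suppose that $\mu(F_1\cup\dots\cup F_p)\le\eps$ whenever $F_t\in\mathcal F_t$ for all $t$. Then there is a set $R$ such that
$$
\mu(R)\le\eps\quad\text{ and }\quad\sum\nolimits_t\sup\nolimits_{F\in\mathcal F_t}\mu(F\setminus R)\le\eps.
$$
\end{lem}

\begin{proof}
Since $\mu$ takes finitely many values, we can choose the $F_t$ so that their union $R$ has maximal measure. Let $P_t$ be the set of points of $F_t$ which belong to no $F_s$ with $s\ne t$. If $F_t$ is replaced by $F\in\mathcal F_t$, the new union contains $(R\setminus P_t)\cup(F\setminus R)$. By maximality, $\mu(F\setminus R)\le\mu(P_t)$. The sets $P_t$ are disjoint subsets of $R$, so summing over $t$ gives the claim.
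\end{proof}

The next lemma is a uniform version of the Nikishin--Maurey factorization theorem for operators from $C(\Omega)$ into $L_0$ \cite{Nik,Mau}. Since the uniformity is essential here, we include a proof. It combines their arguments with the Gaussian truncation familiar from proofs of Grothendieck's inequality.

\begin{lem}\label{lem:nikishin}
For every $\eps>0$ there is $C_\eps$ with the following property. If $A$ has rows in $\ell_1$, $t>0$, and $\mu\{|A\x|>t\}\le\eps$ for all $\x\in K$, then there is a set $D$ with $\mu(D^c)\le3\eps$ and $|A|_{\mu|D}(\omega)\le C_\eps t^2$.
\end{lem}

\begin{proof}
We may assume that $t=1$. Put $I:=\supp\mu$. Call a nonempty set $S\subseteq I$ \emph{bad} if some $\x\in\ell_\infty$ with $\|\x\|\le\mu(S)$ satisfies $|A_n\x|>1$ on $S$. Let $R$ be the union of a maximal disjoint family of bad sets, with witnesses $\x^i$. Every signed sum of the $\x^i$ lies in $K$, so \eqref{eq:signs} and averaging over the signs give $\mu(R)\le2\eps$. Put $\nu:=\mu|R^c$. By maximality, $\nu\{|A\x|>s\}\le1/s$ for all $\x\in K$ and $s>0$. It follows that
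\begin{equation}\label{eq:half}
\int|A\x|^{1/2}d\nu\le2\quad\text{ for all }\x\in K.
\end{equation}

Let $\Gamma$ be the supremum of $\int\|A\bm\xi\|^{1/2}d\nu$ over all sequences $\bm\xi$ in the unit ball of a Hilbert space. It is finite, since $I$ is finite. Given $\bm\xi$, realize its terms isometrically as centered jointly Gaussian variables. Let $g$ be a standard Gaussian variable, put $\gamma:=\E|g|^{1/2}$, and fix $M$ with $\|g\bm1_{|g|>M}\|_2\le\gamma^2/4$. Write $\xi_k=\xi_k'+\xi_k''$, where $\xi_k':=\xi_k\bm1_{|\xi_k|\le M}$. Then $\|\xi_k''\|_2\le\gamma^2/4$ and
$$
\gamma\|A_n\bm\xi\|_2^{1/2}=\E|A_n\bm\xi|^{1/2}\le\E|A_n\bm\xi'|^{1/2}+\|A_n\bm\xi''\|_2^{1/2}.
$$
Integrating and using \eqref{eq:half}, we get $\gamma\Gamma\le2\sqrt M+\gamma\Gamma/2$. Thus $\Gamma\le\Gamma_0:=4\sqrt M/\gamma$.

Set $s:=(2\Gamma_0/\eps)^4$ and $W:=\{w\in[0,1]^I:\int(1-w)\,d\nu\le\eps/2\}$. If $\pi$ is a finitely supported probability on $K$, the coordinate functions lie in the unit ball of $L_2(\pi)$. By Markov's inequality, the indicator $w$ of $\{n\in I:\int|A_n\x|^2d\pi(\x)\le s\}$ belongs to $W$, and $\iint w|A\x|^2d\nu\,d\pi\le s$. The double integral is affine in $w$ and in $\pi$, and $W$ is compact and convex. By the minimax theorem, a single $w\in W$ satisfies $\int w|A\x|^2d\nu\le s$ for all $\x\in K$.

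Let $D:=\{n\in I\setminus R:w_n\ge1/2\}$. Then $\mu(D^c)\le3\eps$ and $\int_D|A\x|^2d\mu\le2s$ on $K$. Lemma \ref{lem:modulus} gives the claim with $C_\eps:=4s$.
\end{proof}

The third tool is a dense model theorem for signed matrices. The combination of duality with approximation by functions of bounded complexity comes from \cite{Gow,RTTV}.

\begin{lem}\label{lem:model}
Let $C>0$, $\|A\|\le C$, and $0\le\beta\le C$. Suppose that $\int(|A\x|-\beta)_+\,d\mu\le\delta$ for all $\x\in K$. Then, for every integer $r\ge1$, there is a matrix $B$ such that
$$
\|B\|\le\beta\quad\text{ and }\quad\sup_{\x\in K}\int|(A-B)\x|\,d\mu\le\frac{3C}{\sqrt r}+r2^r\delta.
$$
\end{lem}

\begin{proof}
Put $I:=\supp\mu$. Choose a nonempty finite set $F$ with $\sum_{k\notin F}|a_{n,k}|\le C/\sqrt r$ for all $n\in I$. The matrix $A_F$ satisfies the same hypotheses. So it is enough to treat matrices indexed by $I\times F$ and to obtain the error $\theta:=2C/\sqrt r+r2^r\delta$.

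The quantity to be estimated is the maximum of $\int f_n(A-B)_n\x\,d\mu(n)$ over the pairs $(f,\x)\in\{\pm1\}^I\times\{\pm1\}^F$. By the minimax theorem, it suffices to fix a random such pair, set $\phi_{n,k}:=\E f_nx_k$, and find $B$ with $\|B\|\le\beta$ and $\int\sum_k(a_{n,k}-b_{n,k})\phi_{n,k}\,d\mu\le\theta$. Let $h_n:=\max_k|\phi_{n,k}|$. We can choose $B$ so that $\sum_kb_{n,k}\phi_{n,k}=\beta h_n$. Hence it remains to prove
\begin{equation}\label{eq:dual}
\int\sum\nolimits_ka_{n,k}\phi_{n,k}\,d\mu\le\beta\int h_n\,d\mu+\theta.
\end{equation}

Let $h_n'$ be the least element of $\{1/r,2/r,\dots,1\}$ which is at least $h_n$. Take independent copies $(f^t,\x^t)$, $1\le t\le r$, of the random pair. Let $\psi_{n,k}$ be the point of $[-h_n',h_n']$ nearest to $\frac1r\sum_tf_n^tx_k^t$. This interval contains $\phi_{n,k}$, so
\begin{equation}\label{eq:sampling}
\E|\psi_{n,k}-\phi_{n,k}|\le\E\Big|\frac1r\sum\nolimits_tf_n^tx_k^t-\phi_{n,k}\Big|\le\frac1{\sqrt r}.
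\end{equation}

For each outcome, the vector $(\psi_{n,k}/h_n')_k\in[-1,1]^F$ depends on $n$ only through $(h_n',f_n^1,\dots,f_n^r)$. It therefore ranges over a set $\mathcal Y$ with at most $r2^r$ elements, and
$$
\sum\nolimits_ka_{n,k}\psi_{n,k}\le\beta h_n'+\sum\nolimits_{\bm y\in\mathcal Y}(|A_n\bm y|-\beta)_+.
$$
The integral of the right side is at most $\beta\int h_n\,d\mu+\beta/r+r2^r\delta$. Now take expectations. By \eqref{eq:sampling}, replacing $\psi$ by $\phi$ on the left costs at most $C/\sqrt r$, which proves \eqref{eq:dual}.
\end{proof}

The last tool assembles finite matrices into counterexamples for Theorem \ref{thm:geometry}.

\begin{lem}\label{lem:plant}
Let $X$ be a Banach space and $\gamma>0$. Suppose that for each $p\in\omega$ there are a finite real matrix $T^p$, a probability $\nu_p$ on its rows, and a $B_X$-valued vector $\x^p$, such that
$$
\nu_p\{\|T^p\x^p\|>\gamma\}\ge\gamma\quad\text{ and }\quad\lim_{p\to\infty}\sup_{\bm z\in K}\int|T^p\bm z|^2d\nu_p=0.
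$$
Then some real matrix $A$ with $\|A\|\le1+\sup_p\|T^p\|\le\infty$ is $(\Z,\Z)$-regular in the wide sense on $\mathbf R$, but not on $X$.
\end{lem}

\begin{proof}
Index the columns of the $T^p$ by pairwise disjoint sets of squares. Choose $j_0<j_1<\cdots$ so that $2^{j_p}\nu_p(n)\ge1$ on $\supp\nu_p$. Define $N$ by placing $\lfloor2^{j_p}\nu_p(n)\rfloor$ copies of row $n$ of $T^p$ in the block $I_{j_p}$, and letting all other rows be zero. Then $N$ is negligible. The concatenation $\x$ of the $\x^p$ is bounded and supported on the squares, while $\lambda_{j_p}\{\|N\x\|>\gamma\}\ge\gamma/2$ for all $p$. So $A:=\mathrm{Id}+N$ has the required properties.
\end{proof}

\section{Main proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:BU}]
By Lemma \ref{lem:reduction}, we have to show that \ref{B3flat} is equivalent to $A^\circ\in(c_0^b(\I),c_0(\J))$. We write $A$ for $A^\circ$.

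\textsc{If part.} Fix $\x\in c_0^b(\I)\cap K$ and $\eps>0$, and take the sets $D_\mu$ from \ref{B3flat}. For $\delta>0$, the set $E:=\{k:|x_k|>\delta\}$ is in $\I$, and
$$
\int_{D_\mu}|A\x|^2d\mu\le|A|_{\mu|D_\mu}(E)+\delta^2|A|_{\mu|D_\mu}(\omega).
$$
Since $\delta$ is arbitrary, $\lim_\mu\int_{D_\mu}|A\x|^2d\mu=0$. Hence $\limsup_\mu\mu\{|A\x|>t\}\le\eps$ for all $t>0$. As $\eps$ is arbitrary, $\J\text{-}\lim A\x=0$.

\textsc{Only If part.} Fix $\eps>0$. The Banach space $c_0$ is covered by the closed sets
$$
\{\x\in c_0:\mu\{|A\x|>1\}\le\eps/12\text{ for all }\mu\in\M_j\},\qquad j\in\omega,
$$
so one of them contains a ball. Taking differences and rescaling, we find $j$ and $t$ such that $\mu\{|A\x|>t\}\le\eps/6$ for all $\mu\in\M_j$ and $\x\in c_0\cap K$. By lower semicontinuity, this holds on all of $K$. Lemma \ref{lem:nikishin} then gives $L>0$ such that each $\mu\in\M_j$ admits a set $D$ with $\mu(D^c)\le\eps/2$ and $|A|_{\mu|D}(\omega)\le L$.

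We need sets which work for all $E\in\I$ simultaneously. Put $M:=2L/\eps$. For $\mu\in\M_j$, let $D_\mu\subseteq\supp\mu$ minimize
\begin{equation}\label{eq:penalty}
|A|_{\mu|D}(\omega)+M\mu(D^c).
\end{equation}
For the remaining $\mu$, put $D_\mu:=\omega$. The minimum is at most $2L$. So, for $\mu\in\M_j$, we have $\mu(D_\mu^c)\le\eps$, and $b:=|A|_{\mu|D_\mu}$ has mass at most $2L$.

Fix $E\in\I$ and $\delta>0$. Since $A_E\in(\ell_\infty,c_0(\J))$, we may apply Lemma \ref{lem:uniform} with $\beta=0$, followed by Lemma \ref{lem:nikishin}. This gives $j'\ge j$ such that each $\mu\in\M_{j'}$ admits a set $D'$ with $\mu(\omega\setminus D')\le\delta$ for which $b':=|A_E|_{\mu|D'}$ has mass at most $\delta$. With these $b,b'$ and $t=\sqrt\delta$, the sequence \eqref{eq:competitor} is a $\mu|(D_\mu\cap D')$-majorant of $A$. Comparing the values of \eqref{eq:penalty} at $D_\mu$ and at $D_\mu\cap D'$, we get
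$$
b(\omega)\le(1+\sqrt\delta)\,b(E^c)+\delta+\sqrt\delta+M\delta.
$$
Therefore $b(E)\le(2L+1)\sqrt\delta+(M+1)\delta$ for all $\mu\in\M_{j'}$, which proves \ref{B3flat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BB} and Corollary \ref{cor:schur}]
\textsc{If part.} By Lemma \ref{lem:modulus}, $|A^\circ|_\mu(\omega)\le2\|A^\circ\|^2<\infty$. So \ref{B3flat} holds with $D_\mu=\omega$, and Theorem \ref{thm:BU} applies. The transforms are bounded by \ref{B1}.

\textsc{Only If part.} Since $A\in(c_0,\ell_\infty)$, the Banach--Steinhaus theorem gives \ref{B1}. Lemma \ref{lem:reduction} gives \ref{B2}, and shows that $A_E^\circ\in(\ell_\infty,c_0(\J))$ for all $E\in\I$. By Lemma \ref{lem:uniform} and $\|A^\circ\|<\infty$, we have $\lim_\mu\sup_{\x\in K}\int|A_E^\circ\x|^2d\mu=0$. Now \ref{B3} follows from Lemma \ref{lem:modulus}.

For the corollary, recall that $c^b(\I)=\ell_\infty$ if $\I$ is maximal. As in the proof of \cite[Corollary 2.12]{Leo}, apply the theorem to one maximal ideal containing the even numbers and to one containing the odd numbers.
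\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lifting}]
We may assume that $A\ne0$. Let $\beta$ be the supremum in the statement. Clearly $\beta\le\|A-N\|$ for every negligible $N$. By Lemma \ref{lem:uniform} and $\|A\|<\infty$,
$$
\delta_j:=\sup_{\x\in K}\int(|A\x|-\beta)_+\,d\lambda_j\longrightarrow0.
$$
Choose integers $r_j\to\infty$ with $r_j2^{r_j}\delta_j\to0$. Apply Lemma \ref{lem:model} with $\mu=\lambda_j$ and $r=r_j$ to define the rows of $B$ indexed by $I_j$. Then $\|B\|\le\beta$ and $\sup_{\x\in K}\int|(A-B)\x|\,d\lambda_j\to0$. Hence $N:=A-B$ is negligible and attains the minimum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:knopp}]
\textsc{Only If part.} The inclusion of cores implies that $A$ is $(\I,\Z)$-regular and that $\Z\text{-}\limsup|A\x|\le1$ on $K$. By Theorem \ref{thm:lifting}, there is $B$ with $\|B\|\le1$ such that $A-B$ is negligible. Let $P$ be obtained from $(|b_{n,k}|)$ by adding $1-\sum_k|b_{n,k}|$ to the $n$th diagonal entry. Then \ref{C1} holds and $p_{n,k}\ge b_{n,k}$, so
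$$
\sum\nolimits_k|p_{n,k}-b_{n,k}|=1-\sum\nolimits_kb_{n,k}.
$$
The right side is $\Z$-null. Hence $A-P$ is negligible, and \ref{C2} follows from the regularity of $A$.

\textsc{If part.} The sequences $A\x$ and $P\x$ have the same statistical core. Put $\eta:=\I\text{-}\limsup\x$, fix $\eps>0$, and let $E:=\{k:x_k>\eta+\eps\}\in\I$. Then $\x\le\eta+\eps+2\|\x\|\bm1_E$, so $\Z\text{-}\limsup P\x\le\eta+\eps$. The same argument applies to $-\x$.

The additional condition for equality is necessary, as we see by taking $\x=\bm1_E$. Conversely, the set $F:=\{k:x_k>\eta-\eps\}$ is not in $\I$, and $\x\ge\eta-\eps-2\|\x\|(1-\bm1_F)$. So the condition gives $\Z\text{-}\limsup P\x\ge\eta-\eps$, and likewise for $-\x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exotic}]
The matrix is block diagonal. Each block is a low-degree approximation of a positive operator on a discrete cube, sampled on two small sets which are nearly orthogonal to each other.

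\textsc{Construction.} Fix a large $j$ and put
$$
d:=j^2,\qquad r:=\lfloor\sqrt j\rfloor,\qquad\delta:=2^{-j/3}.
$$
Let $\Omega:=\{\pm1\}^d$, with uniform mean $\E_\Omega$ and Walsh functions $\chi_S(v):=\prod_{t\in S}v(t)$. Let $\mathcal P\subseteq L_2(\Omega)$ be the span of the $\chi_S$ with $|S|\le r$, and let $\Pi$ be the orthogonal projection onto $\mathcal P$. The dimension $m$ of $\mathcal P$ satisfies $m\le(d+1)^r=2^{o(j)}$. Define $G$ on $L_2(\Omega)$ by $G\chi_S:=2^{-|S|}\chi_S$. It is the convolution with $\prod_t(1+v(t)/2)$, hence it is a positive operator.

Choose independent uniform points $v_n,w_n\in\Omega$, for $n\in I_j$. Write $\E_V$ and $\E_W$ for the two empirical means. We claim that, with probability tending to $1$, the following hold for $Q=V$ and $Q=W$:
\begin{enumerate}[label={\rm (E\arabic*)}]
\item\label{E1} $|\E_Qp_+-\E_\Omega p_+|\le\delta\|p\|_2$ for all $p\in\mathcal P$;
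\item\label{E2} $|\E_Q\chi_S|\le\delta$ for all nonempty $S\subseteq\{1,\dots,d\}$;
\item\label{E3} $|\langle v_n,w_k\rangle|\le dj^{-1/4}$ for all $n,k\in I_j$.
\end{enumerate}
By Hoeffding's inequality, \ref{E2} and \ref{E3} fail with probability at most $2^{d+2}\exp(-2^{j/3}/2)$ and $2\cdot4^j\exp(-j^{3/2}/2)$, respectively. For \ref{E1}, we use symmetrization and the contraction principle \cite[Theorem 4.12]{LT}. The latter states that, for a bounded set of vectors $y$, applying a $1$-Lipschitz function which vanishes at $0$ to all coordinates at most doubles $\E\sup_y|\sum_n\epsilon_ny_n|$. Taking suprema over the unit ball of $\mathcal P$, we get
$$
\E\sup_p|\E_Vp_+-\E_\Omega p_+|\le4\,\E\sup_p\Big|2^{-j}\sum\nolimits_n\epsilon_np(v_n)\Big|\le4\sqrt{m2^{-j}}=o(\delta).
$$
The second inequality is Cauchy--Schwarz in the Walsh basis. The same estimate holds for $W$, and Markov's inequality proves the claim.

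For each large $j$, fix points satisfying \ref{E1}--\ref{E3}, and define
$$
a_{n,k}:=2^{-j}\sum\nolimits_{|S|\le r}2^{-|S|}\chi_S(v_n)\chi_S(w_k)\quad\text{ for }n,k\in I_j.
$$
All other entries are zero. For $n\in I_j$ we have $A_n\x=(Gq_{\x})(v_n)$, where $q_{\x}\in\mathcal P$ is determined by
$$
\E_\Omega(q_{\x}p)=2^{-j}\sum\nolimits_{k\in I_j}x_kp(w_k)\quad\text{ for all }p\in\mathcal P.
$$
Separating the term $S=\emptyset$ and using \ref{E2}, we obtain, for $n\in I_j$ and $\x\in K$,
\begin{equation}\label{eq:means}
|A_n\bm1-1|\le m\delta\quad\text{ and }\quad\Big|\int A\x\,d\lambda_j-\int\x\,d\lambda_j\Big|\le m\delta.
\end{equation}
Since $m\delta\to0$, the row sums tend to $1$.

\textsc{Proof of (i).} Let $0\le\x\le1$. By \ref{E1},
$$
\E_\Omega(q_{\x}p)\le\E_Wp_+\le\E_\Omega p_++\delta\|p\|_2\quad\text{ for all }p\in\mathcal P.
$$
The right side is the support function of the compact convex set $\Pi([0,1]^\Omega)+\delta B_{\mathcal P}$. Hence there is $g:\Omega\to[0,1]$ with $\|q_{\x}-\Pi g\|_2\le\delta$. It follows that $\|Gq_{\x}\|_2\le2$ and $\|Gq_{\x}-Gg\|_2\le\delta+2^{-r}$. Since $Gg\ge0$, applying \ref{E1} to $-Gq_{\x}$ gives
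\begin{equation}\label{eq:positive}
\int(A\x)_-\,d\lambda_j\le3\delta+2^{-r}\quad\text{ whenever }0\le\x\le1.
\end{equation}

Consequently, $(A\x)_-$ is $\Z$-null for every bounded $\x\ge0$. If such an $\x$ is itself $\Z$-null, then \eqref{eq:means} and \eqref{eq:positive} give $\int|A\x|\,d\lambda_j\to0$. Now let $\x\in\ell_\infty$ be arbitrary, put $\eta:=\Z\text{-}\limsup\x$, and write
$$
\x=\eta\bm1-(\eta-\x)_++(\x-\eta)_+.
$$
The last summand is $\Z$-null, so $\Z\text{-}\limsup A\x\le\eta$. Together with the same inequality for $-\x$, this proves (i).

\textsc{Proof of (ii).} Suppose that $U$ exists. Put $b_{n,k}:=(Ue_k)_n$, so that $\|B\|\le\|U\|$. The functional $\tau_n(\x):=(U\x)_n-B_n\x$ vanishes on $c_0$. Its variation $|\tau_n|$ is therefore a finite, finitely additive measure which vanishes on finite sets. Take an uncountable almost disjoint family of infinite sets $H\subseteq\omega$, and put $E_H:=\bigcup_{j\in H}I_j$. For each $n$, only countably many $H$ have $|\tau_n|(E_H)>0$. Fix $H$ with $|\tau_n|(E_H)=0$ for all $n$. Then $N:=(A-B)_{E_H}$ is negligible.

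By \eqref{eq:means}, and by \eqref{eq:positive} applied to $(\bm1\pm\x)/2$, we have $\int(|A\x|-1)_+\,d\lambda_j\to0$ uniformly on $K$. For $\x\in K$ supported on $E_H$, moreover, $|N\x|\le\|B\|+1+(|A\x|-1)_+$. Combining these facts with Lemma \ref{lem:uniform} for $N$, we get
\begin{equation}\label{eq:Nsmall}
\sup_{\x\in K}\int|N\x|\,d\lambda_j\longrightarrow0.
\end{equation}

For large $j\in H$ and a matrix $F=(f_{n,k})$, define
$$
\Lambda_j(F):=\int\sum_{k\in I_j}f_{n,k}\frac{\langle v_n,w_k\rangle}{d}\,d\lambda_j(n)=\frac1d\sum_{t=1}^d\int v_n(t)F_n\x^t\,d\lambda_j(n),
$$
where $x_k^t:=w_k(t)$ on $I_j$ and $x_k^t:=0$ elsewhere. By \eqref{eq:Nsmall}, $\Lambda_j(A-B)\to0$ along $H$. By \ref{E3}, $|\Lambda_j(B)|\le\|B\|j^{-1/4}\to0$. On the other hand,
$$
\Lambda_j(A)=\frac1d\sum_{t=1}^d\sum_{|S|\le r}2^{-|S|}\,\E_V\chi_{S\triangle\{t\}}\;\E_W\chi_{S\triangle\{t\}}.
$$
The terms with $S=\{t\}$ contribute $1/2$. By \ref{E2}, the others contribute at most $m\delta^2$ in absolute value. Hence $\Lambda_j(A)\to1/2$, a contradiction.
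\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:UU}]
Write $C_k:=\{n:A_{n,k}\ne0\}$.

\textsc{Only If part.} Suppose that row $n$ has infinitely many nonzero entries. We can select an infinite density zero set of them and choose $\x$, supported on this set, with $\|A_{n,k}x_k\|=1$ there. Then $A_n\x$ diverges. This proves \ref{U1}. Condition \ref{U2} follows by testing on constant and finitely supported sequences.

For $m\ge1$, let $V_m$ be the set of sequences $\x$ with finite support contained in $\bigcup_{i\ge m}I_i$ such that
$$
\lambda_i\{k:\|x_k\|>1/m\}\le1/m\quad\text{ for all }i.
$$
Fix $0<\eps<1$. We claim that some $m$ satisfies
\begin{equation}\label{eq:equi}
\mu\{\|A\x\|>m\}\le\eps\quad\text{ for all }\x\in V_m\text{ and }\mu\in\M_m.
\end{equation}
Otherwise, Lemma \ref{lem:hump} gives a sum $\x=\sum_t\epsilon_t\x^{m_t}$, with $\x^{m_t}\in V_{m_t}$, whose transform is not $\J$-convergent. Since $\min I_i\ge i$, the $t$th summand is supported on the blocks $I_i$ with $m_t\le i<m_{t+1}$. Hence $\x$ is $\Z$-null, which is a contradiction.

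Fix $\mu\in\M_m$. Only finitely many blocks $I_i$ meet the supports of the rows indexed by $\supp\mu$. Below, $i$ ranges over those blocks with $i\ge m$, and $k$ over their elements. Put $s_i:=\lfloor2^i/m\rfloor\ge2^i/(2m)$.

Let $E$ be a set of such columns with $|E\cap I_i|\le s_i$ for all $i$. The rows indexed by $\supp\mu\cap\bigcup_{k\in E}C_k$ define finitely many nonzero linear maps on $X^E$. A real vector space is not a finite union of proper subspaces, so some $\x\in X^E$ lies in none of their kernels. After scaling, $\|A_n\x\|>m$ for all these rows. Since $\x\in V_m$, \eqref{eq:equi} gives $\mu(\bigcup_{k\in E}C_k)\le\eps$. Apply Lemma \ref{lem:cover} to the list containing $s_i$ copies of the family $\{C_k:k\in I_i\}$ for each $i$. We obtain a set $R_1$ with
$$
\mu(R_1)\le\eps\quad\text{ and }\quad\sum\nolimits_i2^i\max\nolimits_{k\in I_i}\mu(C_k\setminus R_1)\le2m\eps.
$$

Next, put $C_k(x):=\{n:\|A_{n,k}x\|>m^2\}$. For any $x_k\in B_X$ and any signs $\epsilon_k$, the sequence $(\epsilon_kx_k/m)$ belongs to $V_m$. Averaging \eqref{eq:equi} over the signs and using \eqref{eq:signs}, we get $\mu(\bigcup_kC_k(x_k))\le2\eps$. Lemma \ref{lem:cover}, applied to the families $\{C_k(x):x\in B_X\}$, gives a set $R_2$ with
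$$
\mu(R_2)\le2\eps\quad\text{ and }\quad\sum\nolimits_k\sup\nolimits_{x\in B_X}\mu(C_k(x)\setminus R_2)\le2\eps.
$$
Thus $D:=(R_1\cup R_2)^c$ satisfies \ref{U3}, with $3\eps$ and $2m^2$ in place of $\eps$ and $m$.

\textsc{If part.} Apply \ref{U3} with $\eps=\kappa/2$. By \eqref{eq:sparse}, $\limsup_\mu\mu(C_k)\le\kappa/2+m2^{-i}$ for $k\in I_i$ and $i\ge m$. So there is $i_0$ such that $C_k^c\notin\J$, and hence $L_k=0$, whenever $k\in I_i$ with $i\ge i_0$.

By \ref{U1} and \ref{U2}, it is enough to prove that $\J\text{-}\lim A\x=\sum_kL_kx_k$ for $\x\in c_0(X,\Z)$. Fix $\eps>0$ and let $m$ be given by \ref{U3}. Put $\delta:=\eps^2/m^2$ and $E:=\{k:\|x_k\|>\delta\}\in\Z$. Choose $p\ge\max\{m,i_0\}$ such that $\lambda_i(E)\le\eps/m$ for all $i\ge p$. Write $\x=\x'+\x''$, where $\x''$ is the restriction of $\x$ to $F:=\bigcup_{i\ge p}I_i$. Then $\J\text{-}\lim A\x'=\sum_kL_kx_k$.

Given $\mu\in\M_m$ and the corresponding $D$, consider the rows $n\in D$ such that:
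\begin{enumerate}[label={\rm (\alph*)}]
\item $A_{n,k}\ne0$ for some $k\in F\cap E$; or
\item $A_{n,k}\ne0$ for more than $m/\eps$ indices $k\in F$; or
\item $\|A_{n,k}x_k\|>m\delta$ for some $k\in F\setminus E$.
\end{enumerate}
Each of these three sets has measure at most $\eps$. For (a), use \eqref{eq:sparse} and $|E\cap I_i|\le2^i\eps/m$. For (b), use \eqref{eq:sparse} and Markov's inequality. For (c), use \eqref{eq:size}. Every other row in $D$ satisfies $\|A_n\x''\|\le(m/\eps)m\delta=\eps$. Therefore
$$
\limsup\nolimits_\mu\,\mu\Big\{\Big\|A\x-\sum\nolimits_kL_kx_k\Big\|>2\eps\Big\}\le4\eps.
$$
Letting $\eps\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:UUscalar}]
Every $\I$-convergent sequence is the sum of an element of $c^b(\I)$ and a sequence supported on a set in $\I$. So we may assume that the conditions of Theorem \ref{thm:BU} hold, fix $E\in\I$, and determine when $A_E\in(\mathbf R^\omega,c(\J))$. Let $S_m$ be the set of rows in \eqref{eq:support}.

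If $A_E$ belongs to this class, then it is row finite. Suppose that the limit in \eqref{eq:support} exceeds some $\eps>0$. For each $m$, choose $\mu_m\in\M_m$ with $\mu_m(S_m)>\eps$. By avoiding finitely many kernels as in the preceding proof, we find $\x^m$, finitely supported in $E\setminus[0,m)$, with $|A_n\x^m|>m$ on $S_m\cap\supp\mu_m$. Lemma \ref{lem:hump} now gives a contradiction.

Conversely, suppose that $A_E$ is row finite and \eqref{eq:support} holds. For large $m$ we have $S_m^c\notin\J$, so $\alpha_k=0$ for all $k\in E$ with $k\ge m$. Given $\x\in\mathbf R^\omega$, the transform $A_E\x$ agrees outside $S_m$ with $\sum_{k\in E,\,k<m}a_{n,k}x_k$, whose $\J$-limit is $\eta:=\sum_{k\in E}\alpha_kx_k$. Hence $\limsup_\mu\mu\{|A_E\x-\eta|>t\}\le\limsup_\mu\mu(S_m)$ for all $t>0$. It remains to let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geometry}]
\ref{G1} $\implies$ \ref{G2} Let $A$ be $(\I,\J)$-regular, so that $1\le C:=\|A\|<\infty$. The row sums take care of constant sequences. By uniform approximation, it suffices to show that $A\x$ is $\J$-null for every $B_X$-valued $\x$ supported on some $E\in\I$.

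Fix $\eps>0$. By Theorem \ref{thm:BB}, there is $j$ such that $b:=|A|_\mu$ satisfies $b(E)\le\eps^2$ for all $\mu\in\M_j$. For such a $\mu$, define a measure on $E$ by
$$
\rho(k):=\int|a_{n,k}|\,d\mu(n)+b_k/\eps^2.
$$
Its mass is at most $C+1$. The operator $A_E/C:L_p(\rho)\to L_p(\mu)$ has norm at most $1$ for $p=1,\infty$, and at most $\eps$ for $p=2$. Hence $\int\|A\x\|^2d\mu\le C^2(C+1)\Delta_X(\eps)^2$, and this bound tends to $0$ with $\eps$.

\ref{G2} $\implies$ \ref{G3} This is a special case.

\ref{G3} $\implies$ \ref{G1} Suppose that $\Delta_X(\eps)>\gamma_0>0$ for all $\eps>0$. Given $\eps$, choose a finite matrix $T$ with absolute row and column sums at most $1$, with norm at most $\eps$ on $\ell_2$, and with norm greater than $\gamma_0$ on $\ell_2(X)$. Let $\theta$ be the least constant such that
$$
\sum\nolimits_{n\in S}\|T_n\x\|\le\theta\sqrt{|S||E|}
$$
for all sets $S,E$ and all $B_X$-valued $\x$ supported on $E$. The left side is also at most $\min\{|S|,|E|\}$.

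Take unit vectors $\x\in\ell_2(X)$ and $\bm y\in\ell_2$. For integers $a,b$, put $E_a:=\{k:2^{a-1}<\|x_k\|\le2^a\}$ and $S_b:=\{n:2^{b-1}<|y_n|\le2^b\}$. Both $\sum_a4^a|E_a|$ and $\sum_b4^b|S_b|$ are at most $4$. Therefore
\begin{align*}
\sum\nolimits_n|y_n|\,\|T_n\x\|
&\le\sum\nolimits_{a,b}2^{a+b}\min\big\{|E_a|,|S_b|,\theta\sqrt{|E_a||S_b|}\big\}\\
&\le\sum\nolimits_{a,b}\min\{\theta,2^{-|a-b|}\}\big(4^a|E_a|+4^b|S_b|\big)
\le8\sum\nolimits_{l\in\mathbf Z}\min\{\theta,2^{-|l|}\}.
\end{align*}
The last expression bounds the norm of $T$ on $\ell_2(X)$ and tends to $0$ with $\theta$. So $\theta>\gamma_1$ for some $\gamma_1>0$ independent of $\eps$.

Choose nonempty $S,E$ and a $B_X$-valued $\x$ supported on $E$ with $\sum_{n\in S}\|T_n\x\|\ge\gamma_1\sqrt{|S||E|}$. Then $\gamma_1^2\le|E|/|S|\le\gamma_1^{-2}$. Let $T'$ be the restriction of $T$ to $S\times E$, and let $\nu$ be the uniform probability on $S$. We have
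$$
\sup_{\bm z\in K}\int|T'\bm z|^2d\nu\le\eps^2/\gamma_1^2\quad\text{ and }\quad\int\|T'\x\|\,d\nu\ge\gamma_1^2.
$$
Since $\|T'\|\le1$, Lemma \ref{lem:plant} applies with $\gamma=\gamma_1^2/2$. It produces a bounded matrix which contradicts \ref{G3}.

\textsc{Wide sense.} Inequality \eqref{eq:majorant} extends to sequences in a Hilbert space by summing over an orthonormal basis. Hence the \textsc{If part} of the proof of Theorem \ref{thm:BU} applies to such sequences. This gives \ref{G2} whenever $X$ is isomorphic to a Hilbert space.

For the converse, recall that $X$ is isomorphic to a Hilbert space if the finite matrices of norm at most $1$ on $\ell_2$ are uniformly bounded on $\ell_2(X)$, see \cite[Theorem 7.3]{LP} and \cite[Chapter 2]{PisCBMS}. If $X$ is not, there are arbitrarily large $s$, finite contractions $(u_{n,k})$ on $\ell_2$, and vectors $x_k$ and $y_n=\sum_ku_{n,k}x_k$ such that $\sum_k\|x_k\|^2=1$ and $\sum_n\|y_n\|^2=s^2$. Discard the zero vectors and put
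$$
t_{n,k}:=u_{n,k}\|x_k\|/\|y_n\|,\qquad\nu(n):=\|y_n\|^2/s^2.
$$
The matrix $T=(t_{n,k})$ maps $(x_k/\|x_k\|)$ to a sequence of unit vectors, while $\int|T\bm z|^2d\nu\le s^{-2}$ on $K$. By Lemma \ref{lem:plant} with $\gamma=1/2$, statement \ref{G3} fails in the wide sense.
\end{proof}

\section{Closing remarks}

Three questions are not settled here. First, our criteria use measures on the set of rows, so they do not cover pathological ideals in the codomain. It would be of interest to find a substitute for the modulus in that case. Second, the proofs of Theorems \ref{thm:lifting} and \ref{thm:knopp} work for every ideal determined by a sequence of probabilities with disjoint finite supports. We do not know whether these results hold for the uniform density zero ideal. Third, for bounded sequences we have treated only matrices with real entries. Theorem \ref{thm:geometry} suggests that an explicit criterion for general operator entries will depend on the geometry of the two Banach spaces.

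\begin{thebibliography}{99}

\bibitem{Boos} J.~Boos, \emph{Classical and modern methods in summability}, Oxford University Press, Oxford, 2000.

\bibitem{CFO} J.~Connor, J.~A. Fridy, and C.~Orhan, \emph{Core equality results for sequences}, J. Math. Anal. Appl. \textbf{321} (2006), 515--523.

\bibitem{CL} J.~Connor and P.~Leonetti, \emph{A characterization of $(\mathcal I,\mathcal J)$-regular matrices}, J. Math. Anal. Appl. \textbf{504} (2021); arXiv:2010.16054.

\bibitem{FO} J.~A. Fridy and C.~Orhan, \emph{Statistical core theorems}, J. Math. Anal. Appl. \textbf{208} (1997), 520--527.

\bibitem{Gow} W.~T. Gowers, \emph{Decompositions, approximate structure, transference, and the Hahn--Banach theorem}, Bull. Lond. Math. Soc. \textbf{42} (2010), 573--606.

\bibitem{Kolk} E.~Kolk, \emph{Matrix maps into the space of statistically convergent bounded sequences}, Proc. Estonian Acad. Sci. Phys. Math. \textbf{45} (1996), 187--192.

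\bibitem{Kwa} S.~Kwapie\'n, \emph{On the form of a linear operator in the space of all measurable functions}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{21} (1973), 951--954.

\bibitem{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach spaces}, Springer, Berlin, 1991.

\bibitem{Leo} P.~Leonetti, \emph{Regular matrices of unbounded linear operators}, arXiv:2201.13059.

\bibitem{Core} P.~Leonetti, \emph{Core equality of real sequences}, arXiv:2401.01136.

\bibitem{LF} J.~Li and J.~A. Fridy, \emph{Matrix transformations of statistical cores of complex sequences}, Analysis (Munich) \textbf{20} (2000), 15--34.

\bibitem{LP} J.~Lindenstrauss and A.~Pe\l czy\'nski, \emph{Absolutely summing operators in $\mathcal L_p$-spaces and their applications}, Studia Math. \textbf{29} (1968), 275--326.

\bibitem{Mau} B.~Maurey, \emph{Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$}, Ast\'erisque \textbf{11} (1974).

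\bibitem{Nik} E.~M. Nikishin, \emph{Resonance theorems and superlinear operators}, Russian Math. Surveys \textbf{25} (1970), no.~6, 125--187.

\bibitem{PisCBMS} G.~Pisier, \emph{Factorization of linear operators and geometry of Banach spaces}, CBMS Regional Conf. Ser. in Math. \textbf{60}, Amer. Math. Soc., Providence, 1986.

\bibitem{PisMem} G.~Pisier, \emph{Complex interpolation between Hilbert, Banach and operator spaces}, Mem. Amer. Math. Soc. \textbf{208} (2010), no.~978; arXiv:0802.0476.

\bibitem{PisGT} G.~Pisier, \emph{Grothendieck's theorem, past and present}, Bull. Amer. Math. Soc. \textbf{49} (2012), 237--323.

\bibitem{RTTV} O.~Reingold, L.~Trevisan, M.~Tulsiani, and S.~Vadhan, \emph{Dense subsets of pseudorandom sets}, Proc. 49th IEEE Symposium on Foundations of Computer Science, 2008, 76--85.

\end{thebibliography}

\end{document}
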